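\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Right coideal subalgebras in quantum Borel algebras of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homogeneous right coideal subalgebras containing all group-like elements when the root system is infinite. For the free character Hopf algebra with generic parameters we classify them completely. Their Hilbert series correspond to the factorizations $1-t_1-\cdots-t_n=(1-a)(1-b)$ in which $a,b$ have non-negative integer coefficients, and each factorization gives a tower of Grassmann bundles. For quantum Kac--Moody algebras the classification problem is universal. We exhibit one Kac--Moody algebra $\g$ of rank ten such that, if $q$ is not a root of 1, every projective variety defined over $\mathbb Q(q+q^{-1})$ is the space of all such subalgebras of $U_q^+(\g)$ with a suitable Hilbert series. If finitely many elements of the subalgebra are prescribed as well, then all projective varieties occur in every symmetrizable indefinite type.
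\end{abstract}

\maketitle

\section{Introduction}

One-sided coideal subalgebras take the place of subgroups in the Galois theory of Hopf algebra actions \cite{FMP} and in the theory of quantum symmetric pairs \cite{Let}. V.K. Kharchenko and A.V. Lara Sagahon \cite{KL} proved that $U_q^+(\mathfrak{sl}_{n+1})$ has exactly $(n+1)!$ right coideal subalgebras containing the coradical, provided that $q$ is not a root of 1. The types $B_n$ and $G_2$ were treated in \cite{KhB,Pog}. I. Heckenberger and H.-J. Schneider \cite{HS} showed that in every finite type these subalgebras correspond to the elements of the Weyl group, and they extended this result to Nichols algebras with a finite Weyl groupoid. Further results in finite type are due to I. Heckenberger and S. Kolb \cite{HK1,HK2} and to K. Vocke \cite{Voc}.

The problem makes sense for every symmetrizable Kac--Moody algebra, and indeed for every graded character Hopf algebra. An infinite Weyl group still provides a family of right coideal subalgebras \cite{HS}, but it does not provide all of them. In this paper we determine what kind of answer the problem can have beyond the finite case. Throughout, the ground field $\kk$ is algebraically closed of characteristic zero, and the right coideal subalgebras under consideration are homogeneous and contain the coradical.

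For a generic matrix of parameters we obtain a complete classification (Theorem \ref{free}). Here the Nichols algebra is the free algebra in $x_1,\ldots,x_n$. The Weyl group is replaced by the set of factorizations
\begin{equation}\label{fact}
1-t_1-\cdots-t_n=(1-a)(1-b),
\end{equation}
where $a=\sum a_\beta t^\beta$ and $b=\sum b_\beta t^\beta$ are series with non-negative integer coefficients and no constant term. The possible Hilbert series are exactly the series $(1-a)^{-1}$. The subalgebras with this series form a tower of bundles whose fibres are the Grassmannians $\Gr(a_\beta,a_\beta+b_\beta)$. This is a linear counterpart of the bisections of a free monoid, which go back to M.P. Sch\"utzenberger \cite{Sch}.

One might expect a similar answer for all Kac--Moody algebras: a combinatorial label together with some linear subspaces that may be chosen freely. Our main result shows that this is impossible.

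\begin{theorem}\label{main}
Let $\g$ be the Kac--Moody algebra of rank ten whose symmetric Cartan matrix has the following nonzero entries above the diagonal:
\begin{equation}\label{matrix}
a_{12}=-1,\quad a_{i7}=-1\ \ (1\le i\le 6),\quad a_{78}=-2,\quad a_{79}=-3,\quad a_{9,10}=-1.
\end{equation}
Suppose that $q$ is not a root of $1$. For every projective variety $Y$ defined over $\mathbb Q(q+q^{-1})$ there is a series $h$ with the following property: the space of all homogeneous right coideal subalgebras of $U_q^+(\g)$ that contain the coradical and have Hilbert series $h$ over it is isomorphic to $Y$.
\end{theorem}

Thus, inside one Hopf algebra, the subalgebras with a fixed Hilbert series may form a curve of any genus, a reducible or singular variety, or an elliptic curve with $j$-invariant $q+q^{-1}$. In finite type such a space has at most one point. For an arbitrary symmetrizable algebra of indefinite type we prove a relative version (Theorem \ref{indef}): every projective variety over $\kk$ is the space of subalgebras that have a given Hilbert series and contain a given finite set. We do not know whether the finite set can be omitted in every indefinite type. The affine types are not treated here, and all varieties are taken with their reduced structure.

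In Section 2 we fix the notation and collect known facts. In Section 3 we build all coideal subalgebras degree by degree. Extensions of coideal subalgebras by one generator, and the duality that we use, were studied by I. Heckenberger and K. Sch\"afer \cite{HSc}. Section 4 contains the classification for generic parameters. One of its ingredients, the freeness of the subalgebras, is a form of the braided Shirshov--Witt theorem \cite{KhS}, see also \cite{SW}. In Section 5 we attach a braided Hopf algebra to each hyperplane in the root lattice, following the idea of slope subalgebras of A. Negu\c t \cite{Neg}. Section 6 deals with an arbitrary indefinite type. Theorem \ref{main} is proved in Sections 7 and 8. To encode equations we use the Veronese embedding, as M. Reineke did for quiver Grassmannians \cite{Rei}, and the constructions of von Staudt, which also underlie the universality theorems of N. Mn\"ev and R. Vakil \cite{Mn,Vak}.

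\section{Preliminaries}

\noindent{\bf Braided Hopf algebras}.
Let $\Gamma$ be the free Abelian group with basis $\alpha_1,\ldots,\alpha_n$, and let $\Gamma^+$ be the monoid generated by this basis. The height $|\beta|$ is the sum of the coordinates of $\beta$. We write $\gamma<\beta$ if $0\ne\beta-\gamma\in\Gamma^+$. The Hilbert series of a graded space is $\HH_V=\sum\dim V_\beta\,t^\beta$.

Fix a bicharacter $p:\Gamma\times\Gamma\to\kk^*$ and put $p_{ij}=p(\alpha_i,\alpha_j)$. For homogeneous elements $u,v$ we let $p(u,v)$ denote its value on their degrees, and we put $[u,v]=uv-p(u,v)vu$. By a {\it braided Hopf algebra} we mean a $\Gamma^+$-graded algebra and coalgebra $R$ with finite dimensional components such that $R_0=\kk$ and
$$
\Delta(uv)=\sum p(u^{(2)},v^{(1)})\,u^{(1)}v^{(1)}\otimes u^{(2)}v^{(2)}.
$$
The component of $\Delta$ with values in $R_\gamma\otimes R$ is denoted by $\Delta_\gamma$, and the space of primitive elements by $P(R)$. The graded dual $R^*$ is a braided Hopf algebra for the transposed bicharacter.

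We shall use the following standard facts, see \cite{HSb}. The dual of a connected graded coalgebra has a minimal space of generators that is dual to the space of primitive elements. A homogeneous element of least height in a graded Hopf ideal is primitive. A Hopf module is freely generated by its coinvariants. The antipode satisfies $\sigma(uv)=p(u,v)\sigma(v)\sigma(u)$. Hence for homogeneous primitive elements $v_1,\ldots,v_l$ we have
\begin{equation}\label{anti}
\sigma^2(v_1\cdots v_l)=\prod_{i\ne j}p(v_i,v_j)\cdot v_1\cdots v_l .
\end{equation}
In particular $\sigma^2$ fixes each primitive element.

\smallskip
\noindent{\bf Coideal subalgebras}.
Let $H=R\#\kk[G]$ be a bosonisation of $R$, where $G$ is Abelian and the element $g_i\in G$ acts on $R_\beta$ as $p(\alpha_i,\beta)$. The homogeneous right coideal subalgebras ${\bf U}\supseteq G$ of $H$ are the spaces $C\#\kk[G]$, where $C$ is a graded subalgebra of $R$ with $\Delta(C)\subseteq C\otimes R$, see \cite[Section 2]{KL}. We call such a $C$ simply a {\it coideal subalgebra}, and $\HH_C$ is the Hilbert series of {\bf U} over the coradical. Our parameters differ from those of \cite{KL} by the substitution $p_{ij}\leftarrow p_{ji}^{-1}$.

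\begin{definition}
We denote by $\MM(R,h)$ the set of coideal subalgebras with Hilbert series $h=\sum h_\beta t^\beta$. It lies in the product of the Grassmannians $\Gr(h_\beta,R_\beta)$. A subset of this product is {\it isomorphic} to a variety $Y$ if there is a bijection from $Y$ onto it such that all coordinates are morphisms and finitely many of them define a closed embedding.
\end{definition}

Varieties are reduced and may be reducible. Recall that on such a variety the kernel and the image of a map of vector bundles of constant rank are subbundles. This justifies all the assertions about morphisms below.

If $C$ is a coideal subalgebra with augmentation ideal $C^+$, then $C^+R$ is a right ideal and a coideal. Let $\pi:R\to\bar R=R/C^+R$ be the projection, and put $\lambda=(\pi\otimes\id)\Delta$. The space $\bar R^*=(C^+R)^\perp$ is a coideal subalgebra of $R^*$. The next lemma is known \cite[Corollary 6.3.10]{HSb}.

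\begin{lemma}\label{dec}
The left $C$-module $R$ is free, and there is a graded isomorphism of left $\bar R$-comodules $\psi:R\to\bar R\otimes C$ with $\psi(c)=1\otimes c$ for $c\in C$. In particular $\HH_R=\HH_C\HH_{\bar R}$ and $C=\{r\mid\lambda(r)=1\otimes r\}$.
\end{lemma}
\begin{proof}
For $c\in C$ we have $\lambda(cr)=\sum p(c,r^{(1)})\pi(r^{(1)})\otimes cr^{(2)}$. Homogeneous lifts $m_0=1,m_1,\ldots$ of a basis of $\bar R$ generate $R$ over $C$. Suppose that $\sum c_im_i=0$ is a nontrivial homogeneous relation. Apply $\lambda$ and keep the terms whose first factor has the greatest height. We get a nontrivial relation $\sum p(c_i,m_i)\pi(m_i)\otimes c_i=0$, which is impossible. So the $m_i$ form a basis.

Let $\rho:R\to C$ take the coefficient of $m_0$. The map $\psi=(\id\otimes\rho)\lambda$ is colinear. It sends $cm_i$ to $p(c,m_i)\pi(m_i)\otimes c$ plus terms whose first factor has smaller height. Hence it is bijective.
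\end{proof}

\noindent{\bf Quantum Borel algebras}.
Let $\g$ be the Kac--Moody algebra of a symmetrizable Cartan matrix, with the form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Suppose that $q$ is not a root of 1 and that
$$
p_{ii}=q^{d_i},\qquad p_{ij}p_{ji}=q^{d_ia_{ij}}.
$$
Then $p(\beta,\gamma)p(\gamma,\beta)=q^{(\beta,\gamma)}$. We have $U_q^+(\g)=R(\g)\#\kk[G]$, where $R(\g)$ is the Nichols algebra generated by primitive elements $x_i$ of degree $\alpha_i$. It satisfies the Serre relations $(\ad x_i)^{1-a_{ij}}x_j=0$, $i\ne j$, where $\ad x_i=[x_i,-]$. Its Hilbert series is the classical one:
\begin{equation}\label{char}
\HH_{R(\g)}=\prod_{\alpha>0}(1-t^\alpha)^{-\mult\alpha},
\end{equation}
where $\alpha$ runs through the positive roots of $\g$. For transcendental $q$ see \cite[Section 33.1]{Lus}. For every $q$ that is not a root of 1 this follows from T. Tanisaki's theorem \cite{Tan} that the Drinfeld pairing remains nondegenerate and the Weyl--Kac formula holds.

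Multiplying the product by a bicharacter, and the coproduct by its inverse, does not change the coideal subalgebras. Therefore we may assume that $p_{ij}=q^{d_ia_{ij}/2}$ whenever this is convenient.

\section{Construction degree by degree}

Let $R$ be any braided Hopf algebra. Enumerate $\Gamma^+=\{\beta_0=0,\beta_1,\beta_2,\ldots\}$ so that the heights do not decrease. Given $C_0=\kk$ and subspaces $C_\gamma\subseteq R_\gamma$ for $\gamma<\beta$, we define
$$
L_\beta=\sum_{0<\gamma<\beta}C_\gamma C_{\beta-\gamma},\qquad
M_\beta=\{r\in R_\beta\mid \Delta_\gamma(r)\in C_\gamma\otimes R\ \hbox{ for }0<\gamma<\beta\}.
$$

\begin{lemma}\label{step}
The space $C=\bigoplus C_\beta$ is a coideal subalgebra if and only if
\begin{equation}\label{between}
L_\beta\subseteq C_\beta\subseteq M_\beta
\end{equation}
for all $\beta\neq0$. If $(\ref{between})$ holds for $\beta_1,\ldots,\beta_{s-1}$, then $L_{\beta_s}\subseteq M_{\beta_s}$. Thus every initial segment satisfying $(\ref{between})$ extends to a coideal subalgebra.
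\end{lemma}
\begin{proof}
The first statement is a reformulation of the definition. Let $u\in C_\gamma$ and $v\in C_{\beta_s-\gamma}$, where $0<\gamma<\beta_s$. By assumption the factors $u^{(1)},v^{(1)}$ lie in the spaces already chosen, and so does $u^{(1)}v^{(1)}$ if its degree is less than $\beta_s$. Hence $uv\in M_{\beta_s}$.
\end{proof}

\begin{lemma}\label{prim}
For a coideal subalgebra $C$ and $\beta\ne0$ we have $M_\beta/C_\beta\cong P(\bar R)_\beta$.
\end{lemma}
\begin{proof}
Each $r\in M_\beta$ satisfies
\begin{equation}\label{lam}
\lambda(r)=1\otimes r+\pi(r)\otimes1.
\end{equation}
Conversely, apply $\id\otimes\Delta$ to (\ref{lam}). By coassociativity we get $(\lambda\otimes\id)\Delta_\gamma(r)=1\otimes\Delta_\gamma(r)$ for $0<\gamma<\beta$, so $r\in M_\beta$ by Lemma \ref{dec}.

Condition (\ref{lam}) says that the coaction on $r$ has no terms whose first factor has degree strictly between $0$ and $\beta$. In the comodule $\bar R\otimes C$ the elements of degree $\beta$ with this property form the space $(1\otimes C_\beta)\oplus(P(\bar R)_\beta\otimes1)$. It remains to apply $\psi^{-1}$.
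\end{proof}

\section{Right coideal subalgebras in free character Hopf algebras}

\begin{definition}
A braided Hopf algebra $R$ is of {\it free type} if it is freely generated, as an algebra, by a basis of $P(R)$.
\end{definition}

In this case $R^*$ is a free algebra as well, for it is generated by a space dual to $P(R)$ and has the same Hilbert series as $R$. The following criterion rests on the familiar necessary condition for the existence of a primitive element, cf. \cite{Khar}.

\begin{lemma}\label{crit}
Let $V$ be a graded space with finite dimensional components and $V_0=0$. Suppose that $\prod_{i\ne j}p(v_i,v_j)\ne1$ for all $l\ge2$ and all nonzero homogeneous $v_1,\ldots,v_l\in V$. Then the tensor algebra $T(V)$, with $V$ primitive, is of free type. Every braided Hopf algebra $R$ with $P(R)=V$ equals $T(V)$.
\end{lemma}
\begin{proof}
By (\ref{anti}) the elements of $T(V)$ fixed by $\sigma^2$ form the space $\kk\oplus V$. Hence $P(T(V))=V$. The kernel of $T(V)\to R$ contains no nonzero primitive elements, so it is zero. Since $R^*$ is generated by a space dual to $V$, we also have $\dim R_\beta\le\dim T(V)_\beta$.
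\end{proof}

In particular $\kk\langle x_1,\ldots,x_n\rangle$ is of free type unless the matrix $(p_{ij})$ lies on one of countably many hypersurfaces. For this algebra equation (\ref{ab}) below is (\ref{fact}).

\begin{theorem}\label{free}
Let $R$ be of free type. The set $\MM(R,h)$ is not empty if and only if $h=(1-a)^{-1}$ and
\begin{equation}\label{ab}
(1-a)(1-b)=\HH_R^{-1}
\end{equation}
for series $a,b$ with non-negative integer coefficients and no constant term. In this case $\MM(R,h)$ is the inverse limit of smooth irreducible projective varieties $\MM_s$, where $\MM_0$ is a point and $\MM_s\to\MM_{s-1}$ is a Grassmann bundle with fibre $\Gr(a_{\beta_s},a_{\beta_s}+b_{\beta_s})$. Each member of $\MM(R,h)$ is a free algebra with $a_\beta$ generators of degree $\beta$.
\end{theorem}
\begin{proof}
Let $C$ be a coideal subalgebra. Since $R$ is a free $C$-module and a free algebra,
$$
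\Tor_2^C(\kk,\kk)\cong\Tor_2^R(\kk\otimes_CR,\kk)=0.
$$
Thus the connected graded algebra $C$ is free. The same argument applies to $\bar R^*\subseteq R^*$. We get $\HH_C=(1-a)^{-1}$ and $\HH_{\bar R}=(1-b)^{-1}$, where $a,b$ count the generators. By the definition of $L_\beta$ and by Lemma \ref{prim},
\begin{equation}\label{dims}
a_\beta=\dim C_\beta/L_\beta,\qquad b_\beta=\dim M_\beta/C_\beta .
\end{equation}
Lemma \ref{dec} gives (\ref{ab}). In terms of coefficients, (\ref{ab}) reads
\begin{equation}\label{rec}
a_\beta+b_\beta=\dim P(R)_\beta+\sum_{0<\gamma<\beta}a_\gamma b_{\beta-\gamma}.
\end{equation}

Conversely, fix a solution $(a,b)$ of (\ref{ab}). Let $\MM_s$ be the set of sequences $(C_{\beta_0},\ldots,C_{\beta_s})$ that satisfy (\ref{between}) and $\dim C_\gamma/L_\gamma=a_\gamma$ for $\gamma=\beta_1,\ldots,\beta_s$. By the first part, the inverse limit of these sets is $\MM(R,h)$.

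Put $\beta=\beta_s$. By Lemma \ref{step} a point of $\MM_{s-1}$ extends to a coideal subalgebra. Its series $a',b'$ satisfy $a'_\gamma=a_\gamma$ for $\gamma<\beta$, and then (\ref{rec}) gives $b'_\gamma=b_\gamma$ for $\gamma<\beta$. By (\ref{dims}) and (\ref{rec}),
$$
\dim M_\beta/L_\beta=a'_\beta+b'_\beta=a_\beta+b_\beta.
$$
Moreover $\dim L_\beta$ is the coefficient of $t^\beta$ in $a^2+a^3+\cdots$. Both dimensions are independent of the point. Hence the spaces $L_\beta\subseteq M_\beta$ form vector bundles on $\MM_{s-1}$, and $\MM_s$ is the bundle of $a_\beta$-dimensional subspaces of $M_\beta/L_\beta$.
\end{proof}

Formula (\ref{rec}) lists all solutions of (\ref{ab}): at each step one splits a known number into two non-negative summands in an arbitrary way.

\begin{example}
Let $R=\kk\langle x_1,x_2\rangle$ with generic parameters. Up to height four we may choose
$$
a=t_1+t_1t_2+t_1^2t_2^2+\cdots,\qquad b=t_2+t_1t_2^2+\cdots.
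$$
These choices determine $C$ uniquely up to height four. For $\beta=2\alpha_1+3\alpha_2$ formula (\ref{rec}) gives $a_\beta+b_\beta=2$. If we take $a_\beta=b_\beta=1$, then $C_\beta$ varies in a projective line.
\end{example}

\section{Walls}

Let $R$ be any braided Hopf algebra, and let $\varphi:\Gamma\to\mathbb R$ be additive. We put
\begin{align*}
R^{\ge}&=\{r\mid\Delta_\gamma(r)=0\hbox{ whenever }\varphi(\gamma)<0\},\\
R^{>}&=\{r\mid\Delta_\gamma(r)=0\hbox{ whenever }\gamma\ne0,\ \varphi(\gamma)\le0\}.
\end{align*}
Multiplicativity and coassociativity of $\Delta$ show that these are coideal subalgebras. We have $\varphi\ge0$ on the degrees occurring in $R^\ge$, and $\varphi>0$ on the nonzero degrees occurring in $R^>$. The {\it wall algebra} and its coproduct are
$$
R^\varphi=\bigoplus_{\varphi(\beta)=0}R^{\ge}_\beta,\qquad \Delta^\varphi=\sum_{\varphi(\gamma)=0}\Delta_\gamma .
$$
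The map $\Delta^\varphi$ is multiplicative on $R^\ge$, because a sum of two non-negative numbers vanishes only if both do. The identity $(\id\otimes\Delta_{\gamma'})\Delta_\gamma=(\Delta_\gamma\otimes\id)\Delta_{\gamma+\gamma'}$ shows that it is coassociative and maps $R^\ge$ to $R^\varphi\otimes R^\ge$. Thus $R^\varphi$ is a braided Hopf algebra, and $R^\ge$ is a left Hopf module over it with coinvariants $R^>$. Therefore the multiplication gives an isomorphism
\begin{equation}\label{hm}
R^\varphi\otimes R^>\cong R^\ge .
\end{equation}

\begin{proposition}\label{wall}
The map $B\mapsto BR^>$ is a bijection from the coideal subalgebras of $R^\varphi$ onto the coideal subalgebras of $R$ that lie between $R^>$ and $R^\ge$. Its inverse is $C\mapsto C\cap R^\varphi$. For each series $h$ supported on $\ker\varphi$ it identifies $\MM(R^\varphi,h)$ with the whole of $\MM(R,h\HH_{R^>})$.
\end{proposition}
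\begin{proof}
The space $\tilde B=\{r\in R^\ge\mid\Delta^\varphi(r)\in B\otimes R\}$ is a coideal subalgebra of $R$, again by multiplicativity and coassociativity. For $u\in R^\varphi$ and $r\in R^>$ we have $\Delta^\varphi(ur)=\Delta^\varphi(u)(1\otimes r)$. Hence (\ref{hm}) gives $\tilde B=BR^>$, $\HH_{\tilde B}=\HH_B\HH_{R^>}$ and $\tilde B\cap R^\varphi=B$.

If $C\subseteq R^\ge$ is any coideal subalgebra, then $B=C\cap R^\varphi$ is a coideal subalgebra of $R^\varphi$, and $C\subseteq\tilde B$. If $C\supseteq R^>$, this inclusion is an equality.

Finally let $\HH_C=h\HH_{R^>}$. Then $C_\gamma=0$ whenever $\varphi(\gamma)<0$, so $C\subseteq R^\ge$. The part of $\HH_C$ supported on $\ker\varphi$ is $\HH_B=h$. Hence $C=\tilde B$ by comparison of dimensions.
\end{proof}

Each component of $BR^>$ depends regularly on finitely many components of $B$, and the components of $B$ are among those of $BR^>$. So the identification preserves isomorphisms with varieties.

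\begin{lemma}\label{wchar}
If $R=R(\g)$, then $\HH_{R^\varphi}=\prod_{\alpha>0,\ \varphi(\alpha)=0}(1-t^\alpha)^{-\mult\alpha}$.
\end{lemma}
\begin{proof}
Take $C=R^\ge$. If $\varphi(\beta)\ge0$, then $M_\beta\subseteq C$. By Lemma \ref{prim} the algebra $\bar R^*$ is generated in degrees on which $\varphi$ is negative. By Lemma \ref{dec} and (\ref{hm}),
$$
\log\HH_R=\log\HH_{R^>}+\log\HH_{R^\varphi}+\log\HH_{\bar R}.
$$
The three summands are supported where $\varphi>0$, $\varphi=0$ and $\varphi<0$, respectively. Now use (\ref{char}).
\end{proof}

\begin{corollary}\label{neg}
Let $R=R(\g)$. Suppose that $(\alpha,\alpha')<0$ for all positive roots $\alpha,\alpha'\in\ker\varphi$. Then $R^\varphi$ is of free type. Hence Theorem $\ref{free}$ classifies all coideal subalgebras between $R^>$ and $R^\ge$.
\end{corollary}
\begin{proof}
By Lemma \ref{wchar} the nonzero degrees occurring in $R^\varphi$ are sums of such roots. The products in Lemma \ref{crit} are therefore negative powers of $q$.
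\end{proof}

\section{Kac--Moody algebras of indefinite type}

We first recall the description of a projective variety used in \cite{Rei}. Let $Y\subseteq\mathbb P^N$ be the zero set of forms with coefficients in a subfield $F\subseteq\kk$. We may assume that they have the same degree $d\ge2$. Let $S_d$ be the space of forms of degree $d$ in $y_0,\ldots,y_N$, and let $Q$ be its quotient by the span of the given forms. Define linear maps
$$
\theta_i:Q^*\to S_{d-1}^*,\qquad \theta_i(\xi)(f)=\xi(y_if),\qquad 0\le i\le N.
$$
They are defined over $F$. Denote by $\mathrm{rk}\,\xi$ the dimension of the span of all $\theta_i(\xi)$.

\begin{lemma}\label{ver}
If $\xi\ne0$, then $\mathrm{rk}\,\xi\ge1$. The lines $\kk\xi\subseteq Q^*$ with $\mathrm{rk}\,\xi=1$ form a variety isomorphic to $Y$.
\end{lemma}
\begin{proof}
The first statement holds since the products $y_if$ span $S_d$. If the rank is 1, then $\xi(y_if)=c_i\eta(f)$ for a functional $\eta$ and a point $c\in\mathbb P^N$. Hence $\xi$ kills all multiples of the linear forms vanishing at $c$, and so it is proportional to the evaluation at $c$. The evaluation at $c$ has rank 1, and it factors through $Q$ if and only if $c\in Y$. Thus our variety is the image of $Y$ under the Veronese embedding.
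\end{proof}

\begin{theorem}\label{indef}
Let $\g$ be defined by an indecomposable symmetrizable Cartan matrix of indefinite type. For every projective variety $Y$ over $\kk$ there are a finite set $Z\subset R(\g)$ and a series $h$ such that
$$
\{C\in\MM(R(\g),h)\mid Z\subset C\}\cong Y.
$$
\end{theorem}
\begin{proof}
We show first that there are indivisible roots $\beta$ with $(\beta,\beta)<0$ and arbitrarily large multiplicity. By \cite[Theorem 5.6]{Kac} there is a root $\gamma=\sum k_i\alpha_i$ with $k_i>0$ and $(\gamma,\alpha_i)<0$ for all $i$. All its positive multiples are roots, and $\bigoplus_{j\ge1}\g_{j\gamma}$ is a free Lie algebra \cite[Proposition 5.5, Corollary 11.12]{Kac}. This Lie algebra is infinite dimensional, so it has at least two free generators. Hence $\mult j\gamma$ is unbounded as $j$ runs through the multiples of $k_2$. For such $j$ put $\beta=j\gamma+\alpha_1$. Its first two coordinates $jk_1+1$ and $jk_2$ are coprime. Since $(j\gamma,\alpha_1)<0$, the representation theory of $\mathfrak{sl}_2$ gives $\mult\beta\ge\mult j\gamma$. Finally $(\beta,\beta)<0$ for large $j$.

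Fix such a root with $m=\mult\beta>\dim Q+N$. Choose $\varphi$ with kernel $\mathbb Z\beta$, and put $R=R(\g)$. By Lemma \ref{wchar} and Corollary \ref{neg} the algebra $R^\varphi$ is of free type, and $V=R^\varphi_\beta$ is an $m$-dimensional space of primitive elements. The map
$$
\Delta_\beta:VV\to V\otimes V,\qquad uv\mapsto u\otimes v+p(\beta,\beta)\,v\otimes u,
$$
is bijective since $p(\beta,\beta)^2\ne1$. For the same reason it maps $WW$ onto $W\otimes W$ for each subspace $W\subseteq V$.

Write $V=V'\oplus Q$ and choose linearly independent $v_0,\ldots,v_N\in V'$. Let $K\subseteq VV$ be the preimage under $\Delta_\beta$ of the space
$$
\Big\{\sum_i v_i\otimes y_if\ \Big|\ f\in S_{d-1}\Big\}\subseteq V'\otimes Q.
$$
Let $Z$ be the union of bases of $V'$ and $K$, and put $h'=(1-(m-1)t^\beta-t^{2\beta})^{-1}$.

The hyperplanes of $V$ containing $V'$ are the spaces $W=V'\oplus\ker\xi$ with $0\ne\xi\in Q^*$. Applying $\Delta_\beta$, we see that
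\begin{equation}\label{rank}
\dim(WW+K)=(m-1)^2+\mathrm{rk}\,\xi .
\end{equation}
The subalgebra $B_\xi$ generated by $W$ and $K$ is a coideal subalgebra of $R^\varphi$, since $\Delta_\beta(K)\subseteq W\otimes V$. If $\mathrm{rk}\,\xi=1$, it has $m-1$ minimal generators of degree $\beta$ and one of degree $2\beta$. In this case $\HH_{B_\xi}=h'$ by Theorem \ref{free}.

Conversely, let $Z\subset B\in\MM(R^\varphi,h')$. Then $B_\beta=V'\oplus\ker\xi$ for some $\xi$, and $\dim B_{2\beta}=(m-1)^2+1$. By (\ref{rank}) we have $\mathrm{rk}\,\xi=1$. Now $B\supseteq B_\xi$ and the Hilbert series agree, so $B=B_\xi$. It remains to apply Lemma \ref{ver} and Proposition \ref{wall}, with $h=h'\HH_{R^>}$.
\end{proof}

\section{Graded left ideals}

In the rest of the paper $\g$ is defined by (\ref{matrix}), $R=R(\g)$, and $p_{ij}=q^{a_{ij}/2}$. We put $\kappa=q^{1/2}+q^{-1/2}\ne0$ and $F=\mathbb Q(\kappa^2)=\mathbb Q(q+q^{-1})$.

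Let $A$ be the subalgebra generated by $x_1,x_2$. It is the positive part of the quantum $\mathfrak{sl}_3$, a domain with the relations
\begin{equation}\label{serre}
x_1^2x_2=\kappa x_1x_2x_1-x_2x_1^2,\qquad x_1x_2^2=\kappa x_2x_1x_2-x_2^2x_1.
\end{equation}
The elements $x_1,\ldots,x_6$ generate the polynomial algebra $\Lambda=A[x_3,x_4,x_5,x_6]$. By $A_{>D}$ and $\Lambda_{>D}$ we denote the sums of the components of height greater than $D$. If $\HH_\Lambda-g$ is a polynomial, then the graded left ideals of $\Lambda$ with Hilbert series $g$ form a projective variety $\Hilb(\Lambda,g)$.

\begin{proposition}\label{hilb}
Every projective variety defined over $F$ is isomorphic to one of the varieties $\Hilb(\Lambda,g)$.
\end{proposition}

The proposition follows from Lemmas \ref{grid} and \ref{system} below.

\begin{definition}
A {\it system} consists of unknown graded left ideals $I_0,\ldots,I_T$ of $A$, where $T\ge1$, a prescribed Hilbert series for each of them, and a list of required inclusions $I_s\subseteq I_{s'}$. For some $D$ all the prescribed series must agree with $\HH_A$ in heights greater than $D$. The solutions of a system form a closed subvariety of a finite product of Grassmannians.
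\end{definition}

\begin{lemma}\label{grid}
The variety of solutions of a system is isomorphic to some $\Hilb(\Lambda,g)$.
\end{lemma}
\begin{proof}
A graded left ideal of $\Lambda$ has the form $\bigoplus I(\mu,\nu)\mu\nu$, where $\mu$ runs through the monomials in $x_3,x_4$ and $\nu$ through the monomials in $x_5,x_6$. Here the $I(\mu,\nu)$ are arbitrary graded left ideals of $A$ that increase with respect to divisibility of $\mu\nu$. To prescribe $g$ is to prescribe the Hilbert series of each of them. Put $\mu_s=x_3^sx_4^{T-s}$ and $\nu_s=x_5^sx_6^{T-s}$. We require $I(\mu,\nu)$ to have the Hilbert series of
$$
\begin{array}{ll}
A_{>D},&\hbox{if }\deg\mu<T\hbox{ and }\deg\nu<T;\\
I_s,&\hbox{if }\mu=\mu_s,\ \deg\nu<T,\hbox{ or }\deg\mu<T,\ \nu=\nu_s;\\
I_{s'},&\hbox{if }\mu=\mu_s,\ \nu=\nu_{s'},\hbox{ and either $s=s'$ or $I_s\subseteq I_{s'}$ is required};\\
A,&\hbox{otherwise.}
\end{array}
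$$
In the first and the last case the series determines the ideal. An inclusion of ideals with equal series is an equality. Hence in the second case the ideal equals $I(\mu_s,1)$ or $I(1,\nu_s)$, respectively. In the third case it equals $I(1,\nu_{s'})$ and contains $I(\mu_s,1)$. Taking $s=s'$, we get $I(\mu_s,1)=I(1,\nu_s)$, and the other pairs give exactly the required inclusions. Conversely, for each solution the ideals in the table increase with respect to divisibility.
\end{proof}

We call a graded left ideal of $A$ {\it definable} if it is a component of the only solution of some system. Finite sums and intersections of definable ideals are definable. Indeed, it suffices to join the two systems and add one unknown with the appropriate Hilbert series that contains both ideals, or lies in both.

Fix $m\ge3$ and put $l=m+1$. We identify a subspace $W\subseteq A_{l\alpha_1+l\alpha_2}$ with the left ideal $W+A_{>2l}$.

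\begin{lemma}\label{frame}
There are linearly independent elements $f_1,\ldots,f_m\in A_{l\alpha_1+l\alpha_2}$ such that every subspace spanned by $F$-linear combinations of them is definable.
\end{lemma}
\begin{proof}
Let $w$ be a word of length $s$ in $x_1,x_2$. We claim that the left ideal $J_w=\kk w+A_{>s}$ is definable. For the empty word it equals $A$. Suppose that $J_w$ is definable. Then so is
$$
J'_w=\kk w+\kk x_1w+\kk x_2w+A_{>s+1},
$$
because it is the only graded left ideal in $J_w$ with its Hilbert series. Since $x_1w$ and $x_2w$ have different degrees, $J_{x_iw}$ is the only graded left ideal in $J'_w$ with its Hilbert series. This proves the claim. In particular each word of degree $l\alpha_1+l\alpha_2$ spans a definable line.

Put $u=x_1x_2$ and $v=x_2x_1$. The two relations (\ref{serre}) give $x_1^2x_2^2=\kappa u^2-vu$ and $x_1^2x_2^2=\kappa u^2-uv$. Thus $uv=vu$, and by symmetry $x_2^2x_1^2=\kappa v^2-uv$. The words $e_i=u^{l-i}v^i$, $0\le i\le l$, are linearly independent. Indeed, a nontrivial combination of them is a product of nonzero linear forms in $u,v$, while $u,v$ are linearly independent and $A$ is a domain. For $1\le i<m$ we have
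$$
u^{l-i-2}v^i\cdot x_1^2x_2^2=\kappa e_i-e_{i+1},\qquad
u^{l-i-1}v^{i-1}\cdot x_2^2x_1^2=\kappa e_{i+1}-e_i .
$$
Put $f_i=\kappa^ie_i$. We see that the lines spanned by
$$
f_i\ \ (1\le i\le m),\qquad f_i-f_{i+1}\ \ (1\le i<m),\qquad \kappa^2f_1-f_2
$$
are definable.

The rest is classical projective geometry. For distinct $i,j,k$ we have
$$
\langle cf_i-f_j,\ c'f_j-f_k\rangle\cap\langle f_i,f_k\rangle=\langle cc'f_i-f_k\rangle .
$$
Hence all lines $\langle f_i-f_j\rangle$ are definable, and the set of scalars $c$ for which $\langle cf_i-f_j\rangle$ is definable does not depend on the pair $i\ne j$. By von Staudt's constructions in the projective plane of $\langle f_1,f_2,f_3\rangle$, this set is a field. It contains $\kappa^2$, so it contains $F$. A line spanned by $\sum c_if_i$ with $c_i\in F$ and $c_j=1$ is the intersection, over $i\ne j$, of the definable spaces $\langle c_if_i+f_j\rangle+\sum_{k\ne i,j}\kk f_k$. It remains to take sums of such lines.
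\end{proof}

\begin{lemma}\label{system}
Every projective variety $Y$ defined over $F$ is isomorphic to the variety of solutions of a system.
\end{lemma}
\begin{proof}
We use the notation of Lemma \ref{ver}. For large $m$ choose an embedding, defined over $F$, of $Q^*\oplus S_{d-1}^*$ into $\langle f_1,\ldots,f_m\rangle$. By Lemma \ref{frame} the two summands and the graphs of the maps $\theta_i$ are definable. Join the systems that define them. Add unknown lines $\ell,\ell',\ell_0,\ldots,\ell_N$ and an unknown two-dimensional space $\Pi$, with the inclusions
$$
\ell\subseteq Q^*,\quad \ell'\subseteq S_{d-1}^*,\quad \ell\subseteq\Pi,\quad\ell'\subseteq\Pi,\quad \ell_i\subseteq\Pi,\quad \ell_i\subseteq\mathrm{graph}\,\theta_i.
$$
Then $\Pi=\ell\oplus\ell'$. The line $\ell_i$ exists if and only if $\theta_i(\ell)\subseteq\ell'$, and then it is the graph of $\theta_i$ on $\ell$. Thus $\ell=\kk\xi$ extends to a solution if and only if $\mathrm{rk}\,\xi=1$. In that case $\ell'=\sum\theta_i(\ell)$, so the solution is unique and depends regularly on $\ell$. Now apply Lemma \ref{ver}.
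\end{proof}

\section{A universal quantum Borel algebra of rank ten}

By Proposition \ref{hilb}, Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{ten}
Each variety $\Hilb(\Lambda,g)$ is isomorphic to $\MM(R,h)$ for a suitable $h$.
\end{theorem}

We shall find a wall algebra that contains a large quotient of $\Lambda$ as an adjoint module, and then show that this module generates a free subalgebra.

\smallskip
\noindent{\bf Choice of the wall}.
The root $\alpha_7+\alpha_9$ has square $-2$. Its orbit under the reflections $s_7,s_8$ consists of roots $\delta=\alpha_9+j\alpha_7+j'\alpha_8$. The equation $(\delta,\delta)=-2$ reads $3j=(j-j')^2+2$. The two reflections act on $c=j-j'$ by $c\mapsto3-c$ and $c\mapsto-c$. Hence $j$ is unbounded on the orbit. We fix $\delta$ with $j$ so large that $g$ agrees with $\HH_\Lambda$ in heights greater than $j$. Both reflections fix $\alpha_{10}$, so
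\begin{equation}\label{one}
\mult\delta=\mult(\alpha_7+\alpha_9)=1,\qquad \mult(\delta+\alpha_{10})=\mult(\alpha_7+\alpha_9+\alpha_{10})=1.
\end{equation}

Let $J=\{1,\ldots,6,10\}$. This subdiagram has the finite type $A_2\times A_1^5$, and the $x_i$, $i\in J$, generate $R_J=\Lambda[x_{10}]$. Put $\omega_i=-(\delta,\alpha_i)$ for $i\in J$. Then $\omega_1=\cdots=\omega_6=j$ and $\omega_{10}=1$.

The subgroup generated by $\delta$ and the $\alpha_i$, $i\in J$, is a direct summand of $\Gamma$. Choose $\varphi$ with exactly this kernel. The degrees occurring in $R^\varphi$ have the form $k\delta+\nu$, where $k\ge0$ and $\nu\in\Gamma^+$ is supported on $J$. We call $k$ the {\it level}. The part of level zero is $R_J$. By Lemma \ref{wchar} and (\ref{one}),
\begin{equation}\label{two}
\dim R^\varphi_\delta=1,\qquad \dim R^\varphi_{\delta+\alpha_{10}}=2.
\end{equation}
Let $z$ span $R^\varphi_\delta$. It is primitive in $R^\varphi$, since no nonzero degree of $R^\varphi$ is less than $\delta$. It is a combination of words in $x_7,x_8,x_9$, and $\ad x_i$ is a skew derivation. Hence the Serre relations imply
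\begin{equation}\label{zrel}
(\ad x_i)^{\omega_i+1}z=0,\qquad i\in J.
\end{equation}

The projection $\pi_J$ onto level zero is a Hopf map. Call an element $v$ {\it coinvariant} if $(\id\otimes\pi_J)\Delta^\varphi(v)=v\otimes1$. The coinvariants form a subalgebra containing $z$. They are stable under $\ad x_i$, $i\in J$, because the terms $v\otimes x_i$ cancel in the coproduct of $[x_i,v]$.

\smallskip
\noindent{\bf A free subalgebra}.
Consider the left $R_J$-module
$$
E=R_J\Big/\sum_{i\in J}R_Jx_i^{\omega_i+1},
$$
with its generator placed in degree $\delta$. By (\ref{zrel}) the adjoint action on $z$ defines a map $E\to R^\varphi$.

\begin{lemma}\label{inj}
The induced map $T(E)\otimes R_J\to R^\varphi$ is injective.
\end{lemma}
\begin{proof}
Let $S$ be the quotient of the free product of $R_J$ and $\kk[z]$ by the relations (\ref{zrel}). Since $p(\alpha_i,\delta)p(\delta,\alpha_i)=p_{ii}^{-\omega_i}$, these are quantum Serre elements, and they are primitive in the free product. Thus $S$ is a braided Hopf algebra generated by the primitive elements $z$ and $x_i$, $i\in J$, and we have a Hopf map $S\to R^\varphi$. As an algebra, $S$ is the smash product $T(E)\#R_J$ for the adjoint action, because both have the same universal property. Since $T(E)$ consists of coinvariants and $S=T(E)\otimes R_J$, it is the whole space of coinvariants of $S$.

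Suppose that the map has a nonzero kernel. Then the kernel contains a nonzero homogeneous primitive element $v$ of some level $k\ge1$. This element is coinvariant, so $v\in E^{\otimes k}$. Its degree is therefore $\beta=k\delta+\nu=\gamma_1+\cdots+\gamma_k$, where each $\gamma_s=\delta+\nu_s$ occurs in $E$.

Let $\omega$ be the dominant weight of the subdiagram $J$ with $(\omega,\alpha_i)=\omega_i$. The space $E$ is a finite dimensional module with lowest weight $-\omega$ over the quantum group of this subdiagram \cite[Proposition 5.9]{Jan}. Its set of weights is invariant under the finite Weyl group. Hence the weights $\mu_s=\nu_s-\omega$ satisfy $(\mu_s,\mu_s)\le(\omega,\omega)$. By the Cauchy--Schwarz inequality, for all $s,s'$ we get
$$
(\gamma_s,\gamma_{s'})=(\delta,\delta)+(\mu_s,\mu_{s'})-(\omega,\omega)\le-2.
$$
Thus $(\beta,\beta)\le-2k^2$.

By (\ref{anti}), applied to words in $z$ and the $x_i$, the map $\sigma^2$ acts on $S_\beta$ as $q^e$, where
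$$
e=\tfrac12\big((\beta,\beta)-k(\delta,\delta)-2|\nu|\big)\le-k^2+k-|\nu|.
$$
Since $\sigma^2(v)=v$ and $q$ is not a root of 1, we have $e=0$. So $k=1$, $\nu=0$, and $v$ is proportional to $z$. This is impossible, since $z\ne0$ in $R^\varphi$.
\end{proof}

We now regard $E$ as a subspace of $R^\varphi$. According to the degree in $x_{10}$, it decomposes as $E=E^0\oplus E^1$, where $E^1=[x_{10},E^0]$. As $\Lambda$-modules, both summands are isomorphic to $\Lambda/I^\circ$, where $I^\circ=\sum_{i\le6}\Lambda x_i^{j+1}$. By the choice of $j$, every ideal in $\Hilb(\Lambda,g)$ contains $I^\circ$.

\begin{proof}[Proof of Theorem $\ref{ten}$]
Put
$$
w=t^\delta(g-\HH_{I^\circ})+\HH_{E^1},\qquad h'=\HH_{R_J}\,(1-w)^{-1}.
$$
For $I\in\Hilb(\Lambda,g)$ the space $W_I=(I/I^\circ)\oplus E^1\subseteq E$ is an $R_J$-submodule with Hilbert series $w$. Hence $B_I=T(W_I)R_J$ is a subalgebra of $R^\varphi$. By Lemma \ref{inj} its Hilbert series is $h'$. Each $v\in W_I$ is a coinvariant of level one, so $\Delta^\varphi(v)\in v\otimes1+R_J\otimes R^\varphi$. Therefore $B_I$ is a coideal subalgebra.

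Conversely, let $B\in\MM(R^\varphi,h')$. The level zero part of $h'$ shows that $B\supseteq R_J$. Let $K$ be the space of coinvariants of level one in $R^\varphi$. The level one part of $R^\varphi$ is a right Hopf module over $R_J$, and that of $B$ is a Hopf submodule. Hence these parts are $K\otimes R_J$ and $W\otimes R_J$, where $W=B\cap K$. The space $W$ is stable under the adjoint action of $R_J$, and $\HH_W=w$. In particular $W=W^0\oplus W^1$ according to the degree in $x_{10}$.

The space $K$ may be larger than $E$, and we have to show that $W\subseteq E$. By (\ref{two}) we have $\dim K_{\delta+\alpha_{10}}=1$, so this component is spanned by $[x_{10},z]$. The monomial $t^{\delta+\alpha_{10}}$ occurs in $w$. Hence $W^1$ contains $[x_{10},z]$, and with it the whole of $E^1$. Comparing Hilbert series, we get $W^1=E^1$.

Next, let $v\in K$ be homogeneous of degree zero in $x_{10}$. The scalar product of its degree with $\alpha_{10}$ is $-1$, whence
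$$
\Delta_{\alpha_{10}}([x_{10},v])=(1-q^{-1})\,x_{10}\otimes v.
$$
So $\ad x_{10}$ is injective on the span of such elements. The inclusion $[x_{10},W^0]\subseteq W^1=[x_{10},E^0]$ now gives $W^0\subseteq E^0$. Thus $W^0$ is a graded submodule of $\Lambda/I^\circ$, and $W=W_I$ for a unique $I\in\Hilb(\Lambda,g)$. Since $B\supseteq B_I$ and the Hilbert series agree, $B=B_I$.

We have proved that $I\mapsto B_I$ is a bijection onto $\MM(R^\varphi,h')$. Its coordinates are morphisms. The projection $E\otimes R_J\to E$ recovers $W_I$, and hence $I$, regularly from finitely many components of $B_I$. So $\MM(R^\varphi,h')\cong\Hilb(\Lambda,g)$. By Proposition \ref{wall} we may take $h=h'\HH_{R^>}$. Theorems \ref{ten} and \ref{main} are proved.
\end{proof}

\begin{corollary}
The conclusion of Theorem $\ref{main}$ holds for every symmetric Cartan matrix that has $(\ref{matrix})$ as a principal submatrix.
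\end{corollary}
\begin{proof}
A coideal subalgebra whose Hilbert series is supported on the ten chosen vertices lies in the Hopf subalgebra generated by the corresponding $x_i$. This Hopf subalgebra is the Nichols algebra of the submatrix.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FMP} V.O. Ferreira, L.S.I. Murakami, A. Paques, A Hopf--Galois correspondence for free algebras, J. Algebra, 276(2004), 407--416.

\bibitem{HK1} I. Heckenberger, S. Kolb, Right coideal subalgebras of the Borel part of a quantized enveloping algebra, arXiv:0910.3505.

\bibitem{HK2} I. Heckenberger, S. Kolb, Homogeneous right coideal subalgebras of quantized enveloping algebras, arXiv:1109.3986.

\bibitem{HSc} I. Heckenberger, K. Sch\"afer, Left coideal subalgebras of Nichols algebras, arXiv:2306.08395.

\bibitem{HS} I. Heckenberger, H.-J. Schneider, Right coideal subalgebras of Nichols algebras and the Duflo order on the Weyl groupoid, Israel J. Math., 197(2013), 139--187.

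\bibitem{HSb} I. Heckenberger, H.-J. Schneider, Hopf Algebras and Root Systems, Math. Surveys and Monographs, 247, AMS, Providence, 2020.

\bibitem{Jan} J.C. Jantzen, Lectures on Quantum Groups, AMS, Providence, 1996.

\bibitem{Kac} V.G. Kac, Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem{Khar} V.K. Kharchenko, An algebra of skew primitive elements, Algebra and Logic, 37, N2(1998), 101--127.

\bibitem{KhS} V.K. Kharchenko, Braided version of Shirshov--Witt theorem, J. Algebra, 294(2005), 196--225.

\bibitem{KhB} V.K. Kharchenko, Right coideal subalgebras in $U_q^+(\mathfrak{so}_{2n+1})$, arXiv:0908.4235.

\bibitem{KL} V.K. Kharchenko, A.V. Lara Sagahon, Right coideal subalgebras in $U_q(\mathfrak{sl}_{n+1})$, J. Algebra, 319(2008), 2571--2625.

\bibitem{Let} G. Letzter, Coideal subalgebras and quantum symmetric pairs, in: New Directions in Hopf Algebras, MSRI Publications, 43(2002), 117--165.

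\bibitem{Lus} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, Boston, 1993.

\bibitem{Mn} N.E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, Lecture Notes in Math., 1346(1988), 527--543.

\bibitem{Neg} A. Negu\c t, Shuffle algebras for quivers and $R$-matrices, arXiv:2109.14517.

\bibitem{Pog} B. Pogorelsky, Right coideal subalgebras of quantized universal enveloping algebras of type $G_2$, arXiv:1001.1118.

\bibitem{Rei} M. Reineke, Every projective variety is a quiver Grassmannian, Algebr. Represent. Theory, 16(2013), 1313--1314.

\bibitem{Sch} M.P. Sch\"utzenberger, On a factorisation of free monoids, Proc. Amer. Math. Soc., 16(1965), 21--24.

\bibitem{Tan} T. Tanisaki, Characters of integrable highest weight modules over a quantum group, arXiv:1506.00826.

\bibitem{Vak} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, Invent. Math., 164(2006), 569--590.

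\bibitem{Voc} K. Vocke, On right coideal subalgebras of quantum groups, arXiv:1804.10007.

\bibitem{SW} A generalization of the Shirshov--Witt theorem, preprint, arXiv:2612.08758.

\end{thebibliography}
\end{document}
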